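\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathfrak o}
\newcommand{\cO}{\mathfrak O}
\newcommand{\g}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bG}{\mathbf G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\len}{length}

\title[Tensor products of regular characters of $\GL_n$ and $\GU_n$]{Tensor products of regular characters of general linear and unitary groups of arbitrary degree over finite local rings}
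\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the general linear or unitary group of degree $n$ over a principal ideal local ring of length $\ell\ge2$ with residue field $\F_q$. For $n=2$, the multiplicities in a tensor product of two regular characters of $G$ are known to vary widely with the types of the characters. We prove that this irregularity disappears in higher degree. For $n\ge7$, and for $n=6$ in residue characteristic at least five, every regular character with the correct central character occurs with multiplicity $(1+O_n(q^{-1/2}))\,q^{\ell(n-1)(n-2)/2}$ as $q\to\infty$, uniformly in the ring and in $\ell$. This is false for $n=2,3$.

For $\GL_n$ we also treat the non-regular constituents, although they have not been classified. Every irreducible character whose orbit is far enough from the scalars occurs in nearly the same proportion as in the regular representation, with an error bound that is independent of $n$ and $\ell$. Finally, we give an exact formula for the multiplicity of a generic triple of arbitrary irreducible characters, in every degree.
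\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Decomposing the tensor product of two irreducible representations is one of the basic problems of representation theory. For $\GL_n(\mathbb C)$ the Littlewood--Richardson rule solves it. For most finite groups no such rule is available, and one asks which constituents occur and how large their multiplicities are.

Much is known over finite fields. Hausel, Letellier and Rodriguez-Villegas \cite{HLRV} and Letellier \cite{Let} described the multiplicities for generic tuples of characters of $\GL_n(\F_q)$ by means of quiver varieties. Non-generic tuples and unitary groups are studied in \cite{Sco,LRV}. Tensor squares containing all admissible characters were found by Heide, Saxl, Tiep and Zalesski \cite{HSTZ} and by Monteiro and Stasinski \cite{MS}. Covering theorems for longer products are proved in \cite{LST,LT}.

Let $\co$ be a complete discrete valuation ring with uniformizer $\pi$ and residue field $\F_q$ of characteristic $p$, and put $\co_\ell=\co/\pi^\ell$. Let $\bG$ be $\GL_n$, or the unramified unitary group $\GU_n$ with $p$ odd. Throughout, $G=\bG(\co_\ell)$ with $\ell\ge2$, and $Z$ is the group of scalar matrices in $G$. An irreducible character $\chi$ of $G$ has a central character $\omega_\chi$. Its restriction to the last congruence subgroup determines an adjoint orbit $\Omega(\chi)$ in the Lie algebra $\g(\F_q)$. The character is {\bf regular} if the matrices in $\Omega(\chi)$ have equal minimal and characteristic polynomials. The regular characters were studied by Hill \cite{Hill} and constructed in \cite{KOS,SS}. For general $n$ there is no classification of the others.

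We write $g^\nu_{\lambda\mu}$ for the multiplicity of $\nu$ in $\lambda\otimes\mu$. It vanishes unless $\omega_\lambda\omega_\mu=\omega_\nu$, in which case we call the triple {\bf compatible}. If $\lambda\otimes\mu$ were proportional to $\mathrm{Ind}_Z^G(\omega_\lambda\omega_\mu)$, the multiplicity for a compatible triple would be
\[
e^\nu_{\lambda\mu}=\frac{\lambda(1)\mu(1)\nu(1)}{[G:Z]}.
\]

Gupta, Hassain and Singla \cite{GHS} studied regular triples for $n=2$ and odd $p$, where $e^\nu_{\lambda\mu}$ is close to $1$. They showed that the multiplicity is at most $2$ if the types of the three characters are not all the same. It reaches $\ell+1$ for split semisimple characters, and can be at least $(q-2)q^{\lfloor\ell/2\rfloor-1}$ for split non-semisimple ones. They left the non-regular constituents open. We know of no published work on the problem for $n\ge3$ and $\ell\ge2$.

Our main result shows that the dependence on types is a feature of small degree. The symbol $C_n$ denotes a constant that depends only on $n$.

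\begin{thm}\label{thm:regular}
Suppose that $n\ge7$, or that $n=6$ and $p\ge5$. If $\bG=\GU_n$, suppose also that $q>2n$. Let $\lambda,\mu,\nu$ be regular characters of $G$.
\begin{enumerate}
\item If $(\lambda,\mu,\nu)$ is compatible, then $\bigl|g^\nu_{\lambda\mu}/e^\nu_{\lambda\mu}-1\bigr|\le C_n\,q^{-(n-5)/2}$.
\item Every irreducible character $\chi$ with $\omega_\chi=\omega_\lambda\omega_\mu\omega_\nu$ has multiplicity $(1+\theta)\,\chi(1)\,e^\nu_{\lambda\mu}$ in $\lambda\otimes\mu\otimes\nu$, where $|\theta|\le C_n\,q^{-(n-5)/2}$.
\end{enumerate}
\end{thm}

\begin{corollary}\label{cor:regular}
Under these hypotheses, every compatible triple of regular characters satisfies
\[
g^\nu_{\lambda\mu}=\bigl(1+O_n(q^{-1/2})\bigr)\,q^{\ell(n-1)(n-2)/2}.
\]
In particular, once $q$ exceeds a bound depending only on $n$, the product $\lambda\otimes\mu$ contains every regular character with central character $\omega_\lambda\omega_\mu$.
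\end{corollary}

Theorem~\ref{thm:regular}(1) fails for $n=2$ by \cite{GHS}, and we show in Section~\ref{sec:further} that it fails for $n=3$. We do not settle $n=4,5$.

We next turn to non-regular constituents. For $\bG=\GL_n$ and $C\in\Omega(\nu)$, put
\[
k(\nu)=\min_{z\in\F_q}\operatorname{rank}(C-z).
\]
A regular character has $k(\nu)\ge n-1$. The next result allows $k(\nu)$ to stay bounded as $n$ grows, and it holds for every $q$. We have not tried to optimize the constants.

\begin{thm}\label{thm:nonregular}
Let $\bG=\GL_n$ and let $(\lambda,\mu,\nu)$ be compatible, with $\lambda,\mu$ regular and $\nu$ irreducible. If $k(\nu)\ge5\cdot10^4$, then
\[
\bigl|g^\nu_{\lambda\mu}/e^\nu_{\lambda\mu}-1\bigr|\le12\,q^{5-k(\nu)/10^4}.
\]
\end{thm}

For arbitrary irreducible characters $\lambda,\mu,\nu$, let
\[
\cS=\{(A,B)\in\Omega(\lambda)\times\Omega(\mu)\mid A+B\in\Omega(\nu)\}.
\]
Let $\cS^\circ\subseteq\cS$ consist of the pairs such that only scalar matrices commute with both $A$ and $B$.

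\begin{thm}\label{thm:exact}
Let $n\ge2$, and let $(\lambda,\mu,\nu)$ be any compatible triple of irreducible characters of $G$. Then
\[
g^\nu_{\lambda\mu}\ \ge\ \frac{q^{n^2-1}\,|\cS^\circ|}{|\Omega(\lambda)|\,|\Omega(\mu)|\,|\Omega(\nu)|}\ e^\nu_{\lambda\mu},
\]
with equality if $\cS^\circ=\cS$. If the three characters are regular, the right hand side is $q^{(\ell-2)(n-1)(n-2)/2}$ times the number of $\bG(\F_q)$-orbits in $\cS^\circ$.
\end{thm}

The condition $\cS^\circ=\cS$ holds for generic triples. Indeed, suppose that for $0<j<n$ no sum of $j$ eigenvalues of $\Omega(\lambda)$ and $j$ eigenvalues of $\Omega(\mu)$ equals a sum of $j$ eigenvalues of $\Omega(\nu)$. Then every pair in $\cS$ is absolutely irreducible. For generic semisimple orbits of $\GL_n$, the quotient of $\cS$ is the set of rational points of a quiver variety of \cite{HLRV}. Thus these varieties govern the generic multiplicities at every length $\ell$.

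Theorem~\ref{thm:exact} also gives the expected lower bound for most non-regular constituents in small degree.

\begin{thm}\label{thm:occurrence}
Let $\bG=\GL_n$ with $n\ge5$ and $q\ge4$. Let $(\lambda,\mu,\nu)$ be compatible with $\lambda,\mu$ regular, and suppose that the minimal polynomial of $\Omega(\nu)$ has degree at least three. Then $\nu$ occurs in $\lambda\otimes\mu$, and $g^\nu_{\lambda\mu}\ge(1-C_nq^{-1/2})\,e^\nu_{\lambda\mu}$.
\end{thm}

We now describe the method. Put $f_\chi=\chi/\chi(1)$. For a compatible triple,
\begin{equation}\label{eq:basic}
g^\nu_{\lambda\mu}/e^\nu_{\lambda\mu}-1=\sum_{gZ\ne Z}f_\lambda(g)f_\mu(g)\overline{f_\nu(g)}.
\end{equation}
A bound of the form $|\chi(g)|\le\chi(1)^{1-c}$ with small $c$, as in \cite{LT}, controls such sums only when there are many factors. With three factors the estimates must be close to the truth. We proceed as follows.
\begin{itemize}
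\item[(A)] We bound $|f_\lambda|^2$ on average, in terms of the commutative centralizer of a regular matrix. This is applied to two of the factors.
\item[(B)] We bound the third factor pointwise.
\item[(C)] We balance the two bounds according to the power of $\pi$ modulo which $g$ is a scalar plus a matrix of small rank.
\end{itemize}
No character formula is used. The vanishing lemma of Section~\ref{sec:congruence} is a form of the stationary phase principle behind Howe's orbit method \cite{Howe}. Step (B) for Theorem~\ref{thm:nonregular} is an auxiliary estimate of the kind proved over finite fields by Larsen and Tiep \cite{LT}. We obtain it by restricting to abelian unipotent subgroups, an idea taken from the theory of rank \cite{GH}.

Section~\ref{sec:notation} fixes notation, and Sections~\ref{sec:congruence} and~\ref{sec:matrices} contain preliminary lemmas. The four theorems are proved in Sections~\ref{sec:regular}--\ref{sec:occurrence}. Section~\ref{sec:further} discusses the hypotheses and lists some questions.

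\section{Notation}\label{sec:notation}

For $\bG=\GL_n$ put $\cO=\co$. For $\bG=\GU_n$ let $\cO$ be the unramified quadratic extension of $\co$, with involution $x\mapsto x^\circ$, and let $*$ denote conjugate transpose. Then $\bG$ and $\g$ are defined by $g^*g=1$ and $X+X^*=0$. Put $\cO_r=\cO/\pi^r$ and $\g_r=\g(\co_r)$. In both cases $\g_r\otimes_\co\cO=M_n(\cO_r)$, and the trace form is a perfect $\co_r$-valued pairing on $\g_r$. A bar over a matrix or vector denotes reduction modulo $\pi$.

For a map $T$ of finite $\cO$-modules, $\|T\|$ is the length of its image. This is subadditive and does not increase under composition. For a block triangular map it is at least the sum of the corresponding lengths for the diagonal blocks. We let $\ad X$ act on $M_n(\cO_r)$. The symbol $\E$ denotes the mean over a finite set, and $x\ll y$ means $x\le C_ny$.

A matrix $A\in\g_r$ is regular if $\bar A$ is. In that case $\cO_r^n$ is free of rank one over $\cO_r[A]$, which is the centralizer of $A$. The $\co_r$-module $\fc(A)=\g_r\cap\cO_r[A]$ is free of rank $n$.

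Let $K^j$ be the kernel of $G\to\bG(\co_j)$, and fix a character $\psi$ of $\co_\ell$ that is non-trivial on $\pi^{\ell-1}\co_\ell$. For $1\le r\le\ell/2$ the characters of $K^{\ell-r}$ are
\[
\psi_A(1+\pi^{\ell-r}B)=\psi(\pi^{\ell-r}\tr AB),\qquad A\in\g_r.
\]
Those occurring in an irreducible character $\chi$ form an orbit $\Omega_r(\chi)$, whose reduction is $\Omega_1(\chi)=\Omega(\chi)$. From the construction of regular characters \cite{KOS,SS} we use only the degree formula
\begin{equation}\label{eq:degree}
\chi(1)=|\Omega(\chi)|\,q^{(\ell-2)n(n-1)/2}.
\end{equation}
It is needed only to make $e^\nu_{\lambda\mu}$ explicit.

Define a partial map $\kappa:\g_r\to\bG(\co_r)$ as follows. For $\GL_n$, put $\kappa(Y)=Y$ when $Y$ is invertible. For $\GU_n$, put $\kappa(Y)=(1+Y)(1-Y)^{-1}$ when $1-Y$ is invertible; the image consists of the $g$ with $g+1$ invertible. The map $\kappa$ is injective, equivariant and compatible with reduction. Provided $q>2n$ in the unitary case, its image contains at least half of every coset of the scalar subgroup. The centralizer of $X\in\g_r$ in $\bG(\co_r)$ is then at most twice as large as its centralizer in $\g_r$. Since $|\bG(\co_r)|\ge q^{n^2r}/4$, the orbit of $X$ satisfies
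\begin{equation}\label{eq:orbit}
|X^G|\ge q^{\|\ad X\|}/8.
\end{equation}

\section{Restriction to congruence subgroups}\label{sec:congruence}

\begin{lemma}\label{lem:positive}
Let $\phi$ be a character of a finite group, divided by its degree. For any subgroup $H$ and element $g$,
\begin{enumerate}
\item $\sum_{h\in H}|\phi(gh)|^2\le\sum_{h\in H}|\phi(h)|^2$;
\item $|\phi(g)|^2\le\E_{h\in H}\,\phi(hgh^{-1}g^{-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $|\phi|^2$ is the normalized character of a unitary representation. If $\Pi$ is the projection onto its $H$-invariants, then $|\tr(g\Pi)|\le\tr\Pi$, which is (1). For (2), let $T$ be the mean of the operators $hgh^{-1}$ in a unitary representation $E$ affording $\phi$, and use $|\tr T|^2\le\dim E\cdot\tr(TT^*)$.
\end{proof}

Fix an irreducible character $\chi$ and $1\le r\le\ell/2$. Its representation space is the sum of the $\psi_A$-isotypic spaces $E_A$ for $A\in\Omega_r(\chi)$. The stabilizer $S_A$ of $A$ in $G$ contains $K^r$. Let $\phi_A$ be the normalized character of $S_A$ on $E_A$, extended by zero to $G$. Then
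\begin{equation}\label{eq:split}
f_\chi(g)=\E_A\,\phi_A(g),\qquad \phi_A(gk)=\phi_A(g)\psi_A(k)\quad(k\in K^{\ell-r}).
\end{equation}

\begin{lemma}\label{lem:vanish}
Let $g=z+\pi^{\ell-s}X\in G$ with $z$ scalar. Let $1\le j\le r$ and $s\ge r+j$. Then $\phi_A(g)=0$ unless $[X,A]\equiv0\bmod\pi^j$.
\end{lemma}
\begin{proof}
Suppose that $\phi_A(g)\ne0$, and let $h=1+\pi^{s-j}B\in K^{s-j}\subseteq S_A$. Modulo $\pi^j$ the matrix $B$ can be any element of $\g_j$. We have
\[
hgh^{-1}g^{-1}=1+\pi^{\ell-j}[B,X]g^{-1}.
\]
This element acts on $E_A$ by the scalar $\psi(\pi^{\ell-j}\tr(Bg^{-1}[X,A]))$. The scalar must be $1$, because $\phi_A(hgh^{-1})=\phi_A(g)$. Since $\g_j$ spans $M_n(\cO_j)$, it follows that $g^{-1}[X,A]\equiv0\bmod\pi^j$.
\end{proof}

\section{Results on matrices over $\cO_r$}\label{sec:matrices}

In this section $V=\cO_r^n$.

\begin{lemma}\label{lem:scalar}
Let $U$ be a direct summand of $V$ of corank at least two, and let $T:V\to V/U$ be linear. If $y\wedge Ty=0$ in $\bigwedge^2(V/U)$ for all $y\in V$, then $T$ is a scalar multiple of the projection.
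\end{lemma}
\begin{proof}
Let $y_1,y_2,\dots$ be a basis of a complement to $U$. Then $Ty_i=z_iy_i$, and the vectors $y_i+y_j$ show that the $z_i$ are equal. For $u\in U$, the vectors $y_i+u$ show that $Tu$ is a multiple of both $y_1$ and $y_2$. Hence $Tu=0$.
\end{proof}

Let $n\ge4$, and let $X\in\g_r$ be such that $\bar X$ is not scalar. Define $a(X)$ to be the largest $a\in[0,r]$ such that, modulo $\pi^a$, we can write $X=z+X_0$ with $z$ scalar and $X_0$ having cyclic image. The scalar $z\in\cO_a$ is unique, since the image of a non-zero scalar needs $n$ generators. In the unitary case uniqueness gives $z^\circ=-z$. Thus $z,X_0\in\g_a$ in both cases.

\begin{lemma}\label{lem:twoscale}
With $a=a(X)$, we have $\|\ad X\|\ge(2n-2)a+(4n-8)(r-a)$.
\end{lemma}
\begin{proof}
Put $Q(x,x')=x\wedge x'\wedge Xx\wedge Xx'$. This is unchanged when a scalar is added to $X$, and it vanishes identically modulo $\pi^a$. We claim that, if $a<r$, some value of $Q$ is non-zero modulo $\pi^{a+1}$.

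Suppose not, and work modulo $\pi^{a+1}$. Choose $x$ with $\bar x,\bar X\bar x$ independent, and let $U$ be the span of $x$ and $Xx$. By Lemma~\ref{lem:scalar} we may subtract a scalar from $X$ so that $XV\subseteq U$. Then $Q(y,y')=0$ forces $Xy\wedge Xy'=0$ whenever $y,y'$ are independent modulo $U+\pi V$. The corresponding elements $y\wedge y'$ span $\bigwedge^2V$, so $\bigwedge^2X=0$. As $\bar X\ne0$, the Smith normal form shows that $X$ has cyclic image. This contradicts the maximality of $a$.

Lengths are unchanged by unramified extension of scalars. After such an extension we can choose $x,x'$ so that $\bar x\wedge\bar x'\wedge\bar X\bar x\ne0$ and, if $a<r$, so that $Q(x,x')$ has valuation exactly $a$. Indeed, each requirement is the non-vanishing of a non-zero polynomial map over the residue field. For $W=\langle x,x'\rangle$, the map $W\to V/W$ induced by $X$ has elementary divisors $1$ and $\pi^a$. Choose a basis $x_1,x_2,y_1,y_2,\dots$ of $V$ with $W=\langle x_1,x_2\rangle$ and
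\[
Xx_1\equiv y_1,\qquad Xx_2\equiv\pi^ay_2\pmod W.
\]
Give the $x_i$ degree $1$, the $y_i$ degree $-1$, and the remaining basis vectors degree $0$. The component $B$ of $X$ of lowest degree $-2$ sends $x_1$ to $y_1$ and $x_2$ to $\pi^ay_2$. By triangularity, $\|\ad X\|\ge\|\ad B\|$.

Put $J_i=\langle x_i,y_i\rangle$, $b_1=r$ and $b_2=r-a$. The map $\ad B$ has length $2\max(b_i,b_j)$ on $\Hom(J_i,J_j)$. It has total length $2(n-4)b_i$ on the maps, in both directions, between $J_i$ and the degree zero part of $V$. Hence $\|\ad B\|=(2n-2)b_1+(2n-6)b_2$, which is the stated bound.
\end{proof}

Put $\rho(X)=2n-4$ if $a(X)\ge1$, and $\rho(X)=3n-8$ if $a(X)=0$.

\begin{lemma}\label{lem:centralizer}
Let $A\in\g_r$ be regular.
\begin{enumerate}
\item For $1\le a\le r$, there are at most $nq^{2a-1+n(r-a)}$ elements $X\in\fc(A)$ with $a(X)=a$ and with a prescribed scalar $z\in\g_a$.
\item If $\bar X$ is non-scalar and commutes with $\bar A$, then $\ad\bar A\circ\ad\bar X$ has rank at least $\rho(X)$.
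\end{enumerate}
\end{lemma}
\begin{proof}
(1) Work modulo $\pi^a$. The image of $X_0$ is free of rank one and $A$-stable, so $(A-\alpha)X_0=0$ for some $\alpha\in\cO_a$. Here $\bar\alpha$ is an eigenvalue of $\bar A$. In the unitary case, taking adjoints gives $\alpha^\circ=-\alpha$. So there are at most $nq^{a-1}$ choices of $\alpha$. The annihilator of $A-\alpha$ in $\cO_a[A]$ has the same length as $\cO_a[A]/(A-\alpha)$, which is at most $a$. It therefore meets $\g_a$ in at most $q^a$ elements. Finally, each element of $\fc(A)$ modulo $\pi^a$ has $q^{n(r-a)}$ lifts.

(2) If $a(X)=0$, then $\ad\bar X$ has rank at least $4n-8$, and $\ad\bar A$ has a kernel of dimension $n$. Otherwise we may assume that $\bar X$ has rank one. Every matrix in the image of $\ad\bar X$ then maps the hyperplane $\ker\bar X$ into the line $\operatorname{im}\bar X$. This hyperplane is $\bar A$-stable, hence cyclic, and its annihilator in $\cO_1[\bar A]$ has dimension one. By evaluating at a generator of the hyperplane, we see that the image of $\ad\bar X$ meets $\cO_1[\bar A]$ in dimension at most two. Since $\ad\bar X$ has rank at least $2n-2$, the result follows.
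\end{proof}

For $\bG=\GL_n$ and $T\in M_n(\co_r)$, put $w(T)=\min_{z\in\co_r}\|T-z\|$.

\begin{lemma}\label{lem:greedy}
For $1\le d\le n/2$ there is a direct summand $W$ of $V$ of rank $d$ such that $(W+TW)/W$ has length at least $d\,w(T)/n$.
\end{lemma}
\begin{proof}
We choose part of a basis $x_1,y_1,\dots,x_d,y_d$ inductively. Let $U_i$ be the span of the first $2i$ vectors. Let $b_i\in[0,r]$ be minimal such that $(T-z_i)V\subseteq U_{i-1}+\pi^{r-b_i}V$ for some scalar $z_i$. Write the map $V\to V/U_{i-1}$ induced by $T-z_i$ as $\pi^{r-b_i}T_i$. If $b_i>0$, then $\bar T_i$ is not a multiple of the projection. By Lemma~\ref{lem:scalar} there is $x_i$ such that $x_i$ and $T_ix_i$ are independent modulo $U_{i-1}+\pi V$, and we let $y_i$ lift $T_ix_i$. If $b_i=0$, choose $x_i,y_i$ arbitrarily. Complete these vectors to a basis, and put $W=\langle x_1,\dots,x_d\rangle$.

The block of $T$ with columns $x_i$ and rows $y_i$ is triangular with diagonal entries $\pi^{r-b_i}$. So $(W+TW)/W$ has length at least $\sum b_i$. On the other hand $b_1\ge\dots\ge b_d$, and $z_i\equiv z_d\bmod\pi^{r-b_i}$. Hence the rows $x_i,y_i$ of $T-z_d$ are divisible by $\pi^{r-b_i}$, and the remaining rows by $\pi^{r-b_d}$. Thus $w(T)\le2\sum b_i+(n-2d)b_d\le(n/d)\sum b_i$.
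\end{proof}

\section{Proof of Theorem~\ref{thm:regular}}\label{sec:regular}

We keep the hypotheses of the theorem, fix a regular character $\lambda$, and write $f=f_\lambda$. The goal is the following estimate.

\begin{proposition}\label{prop:cube}
We have $\sum_{gZ\ne Z}|f(g)|^3\ll q^{-(n-5)/2}$.
\end{proposition}

Say that a matrix over $\cO_\ell$ has {\bf depth} $s\in[1,\ell]$ if it is scalar modulo $\pi^{\ell-s}$ but not modulo $\pi^{\ell-s+1}$. Let $\Sigma_s$ be the contribution of the elements of depth $s$ to the sum above.

\subsection{Depth one}
Let $\psi_1(x)=\psi(\pi^{\ell-1}x)$, and put $F(X)=\E_{A\in\Omega(\lambda)}\psi_1(\tr AX)$ for $X\in\g_1$. Then $\Sigma_1$ is the sum of $|F(X)|^3$ over the non-zero classes $X$ in $\g_1$ modulo scalars. By Parseval's identity and \eqref{eq:orbit}, the sum of $|F(X)|^2$ over all classes is
\[
q^{n^2-1}/|\Omega(\lambda)|\ll q^{n-1}.
\]
Suppose that $a(X)=0$. At most $n$ scalar translates of $X$ are conjugate to $X$, so by Lemma~\ref{lem:twoscale} the orbit of $X$ meets $\gg q^{4n-8}$ classes. Hence $|F(X)|^2\ll q^{7-3n}$. These classes therefore contribute $\ll q^{n-1+(7-3n)/2}=q^{-(n-5)/2}$.

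The other classes are represented by matrices of rank one, and there are $\ll q^{2n-1}$ of these. Parametrize them by $X(u)=u_1u_2^{t}$ with $u\in\F_q^n\times\F_q^n$ for $\GL_n$. For $\GU_n$ use $X(u)=\iota uu^*$ with $u\in\F_{q^2}^n$, where $\iota^\circ=-\iota\ne0$. Each element of rank one arises from $q-1$ or $q+1$ values of $u$ respectively, and $X(u)=0$ for at most $2q^n$ values. The elements of rank one with a given trace $\tau$ form one orbit.

For $B\in\g_1$, the sum $\sum_u\psi_1(\tr BX(u))$ has absolute value $q^{n+\dim\ker B}$. Detecting the trace by a sum over the scalars $z\in\g_1$, we obtain for regular $A$
\[
\Bigl|\sum_{\tr X(u)=\tau}\psi_1(\tr AX(u))\Bigr|\le q^{n-1}\sum_zq^{\dim\ker(A-z)}\le(n+1)q^n.
\]
Each orbit of rank one arises from $\gg q^{2n-1}$ values of $u$, so $|F(X)|\ll q^{1-n}$ on it. These classes contribute $\ll q^{2-n}$. Altogether
\begin{equation}\label{eq:depthone}
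\Sigma_1\ll q^{-(n-5)/2}.
\end{equation}

\subsection{Depth at least two}
Write $s=2r+\epsilon$ with $r\ge1$ and $\epsilon\in\{0,1\}$. An element of $\g_\ell$ of depth $s$ has the form $Y=z+\pi^{\ell-s}X$. Here $z$ lies in a fixed set of $q^{\ell-s}$ scalars, $X\in\g_s$, and $\bar X$ is not scalar. Let $P(X)$ be the proportion of $A\in\Omega_r(\lambda)$ that commute with $X$ modulo $\pi^r$. The quantities $P(X)$, $a(X)$ and $\rho(X)$ below refer to $X$ modulo $\pi^r$.

\begin{lemma}\label{lem:local}
Let $g=\kappa(Y)$, and put $H=K^{\ell-s+r}$. Then
\begin{enumerate}
\item $\sum_{k\in H}|f(gk)|^2\ll q^{n(r+\epsilon)}P(X)$;
\item $|f(g)|\le P(X)\,q^{-\epsilon\rho(X)/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $g=z'+\pi^{\ell-s}X'$ with $z'$ scalar. Moreover $[B,X']=u[B,X]u'$ for all $B$, where $u,u'$ are invertible polynomials in $Y$. For $\GU_n$ this follows from $\kappa(Y)=2(1-Y)^{-1}-1$. By Lemma~\ref{lem:vanish} with $j=r$, the function $\phi_A$ vanishes on $gH$ unless $A$ commutes with $X$ modulo $\pi^r$.

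(1) Note that $K^{\ell-r}\subseteq H\subseteq K^r$. By \eqref{eq:split}, the functions $\phi_A$ are pairwise orthogonal on $gH$. By Lemma~\ref{lem:positive}(1),
\[
\sum_{k\in H}|\phi_A(gk)|^2\le\sum_{k\in H}|\phi_A(k)|^2\le q^{n^2r+n\epsilon}.
\]
The last inequality is clear if $\epsilon=0$. If $\epsilon=1$, Lemma~\ref{lem:vanish} with $j=1$ shows that $\phi_A(1+\pi^{\ell-r-1}B)=0$ unless $\bar B\in\fc(\bar A)$, and the inequality follows. Hence the sum in (1) is at most $q^{n^2r+n\epsilon}P(X)/|\Omega_r(\lambda)|$. Now use $|\Omega_r(\lambda)|\gg q^{(n^2-n)r}$.

(2) The case $\epsilon=0$ is immediate from \eqref{eq:split}. Let $\epsilon=1$, and let $A$ be such that $\phi_A(g)\ne0$. For $h=1+\pi^rB\in K^r$ we have
\[
hgh^{-1}g^{-1}=1+\pi^{\ell-r-1}[B,X']h^{-1}g^{-1}.
\]
The reductions of $g,u,u'$ commute with $\bar A$. By Lemma~\ref{lem:vanish} with $j=1$, the function $\phi_A$ therefore vanishes on this commutator unless $[\bar A,[\bar B,\bar X]]=0$. By Lemma~\ref{lem:centralizer}(2) this holds for a proportion at most $q^{-\rho(X)}$ of the $h$. Lemma~\ref{lem:positive}(2) gives $|\phi_A(g)|^2\le q^{-\rho(X)}$, and (2) follows.
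\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
The map $\kappa$ preserves depth, and its image contains at least half of each coset of $Z$. So $\Sigma_s\ll q^{-\ell}\sum_Y|f(\kappa(Y))|^3$, summed over the $Y$ of depth $s$ in the domain of $\kappa$. Fixing $z$ and $X$ modulo $\pi^r$ amounts to fixing the coset $gH$. Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:layer}
\Sigma_s\ll q^{(n-2)r+(n-1)\epsilon}\sum_{X\in\g_r,\ \bar X\text{ non-scalar}}P(X)^2q^{-\epsilon\rho(X)/2}.
\end{equation}

Fix $A\in\Omega_r(\lambda)$ and $a\in[0,r]$. Put $i=r-a$ and $\theta=\min(a,1)$, and let $N=nq^{2a-\theta+ni}$. By conjugation invariance,
\[
\sum_{a(X)=a}P(X)^2=\sum_{X\in\fc(A),\ a(X)=a}P(X),\qquad P(X)=\frac{|\fc(A)\cap X^G|}{|X^G|}.
\]
By Lemma~\ref{lem:centralizer}(1), the second sum has at most $q^aN$ terms; for $a=0$ this is trivial. Conjugate elements have the same scalar part modulo $\pi^a$, so $|\fc(A)\cap X^G|\le N$. They also have the same trace. If $p\nmid n$, prescribing the trace reduces the number of lifts from $\g_a$ to $\fc(A)$ from $q^{ni}$ to at most $q^{(n-1)i}$. Put $\delta=0$ if $p\nmid n$ and $\delta=1$ otherwise. By \eqref{eq:orbit} and Lemma~\ref{lem:twoscale},
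\[
P(X)\ll N\,q^{-(1-\delta)i-(2n-2)a-(4n-8)i}.
\]
Collecting exponents, the terms of \eqref{eq:layer} with $a(X)=a$ contribute $\ll q^\eta$, where
\[
\eta=(5-n)a+(5-n+\delta)i-2\theta+\epsilon\bigl(n-1-\rho(X)/2\bigr).
\]
The last two terms add up to $\epsilon-2$ if $a\ge1$, and to $\epsilon(3-n/2)$ if $a=0$. Neither is positive. Hence $\Sigma_s\ll(r+1)q^{-(n-5-\delta)r}$. Our hypothesis gives $n-5-\delta\ge(n-5)/2>0$. Summing over $s\ge2$ and adding \eqref{eq:depthone} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular} and Corollary~\ref{cor:regular}]
By H\"older's inequality and Proposition~\ref{prop:cube},
\[
\sum_{gZ\ne Z}|f_\lambda(g)f_\mu(g)f_\nu(g)|\ll q^{-(n-5)/2}.
\]
Part (1) follows from \eqref{eq:basic}. Part (2) follows from the same identity for four factors, since $|f_\chi|\le1$. Finally, \eqref{eq:degree} gives $e^\nu_{\lambda\mu}=(1+O_n(q^{-1}))q^{\ell(n-1)(n-2)/2}$.
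\end{proof}

\section{Proof of Theorem~\ref{thm:nonregular}}\label{sec:nonregular}

In this section $\bG=\GL_n$, $V=\co_\ell^n$ and $m=\lfloor\ell/2\rfloor$. We put $\beta=\prod_{i\ge1}(1-2^{-i})^{-1}$, so that $\beta^2<12$.

\subsection{A mean square bound for regular characters}

\begin{proposition}\label{prop:square}
For every regular character $\lambda$,
\[
\sum_{g\in G}|f_\lambda(g)|^2\,q^{-5\|g-1\|}\le12.
\]
\end{proposition}
\begin{proof}
For $v\in V^5$, let $G_v$ be its stabilizer. The sum equals $\E_v\sum_{g\in G_v}|f_\lambda(g)|^2$. Fix $v$, and let $\fh=\{Y\in\g_m\mid Yv\equiv0\bmod\pi^m\}$, so that $G_v\cap K^{\ell-m}=1+\pi^{\ell-m}\fh$. We use \eqref{eq:split} with $r=m$. The functions $\phi_A$ and $\phi_{A'}$ are orthogonal on $G_v$ unless $A'-A\in\fh^\perp$. Since $2|\phi_A\phi_{A'}|\le|\phi_A|^2+|\phi_{A'}|^2$, we obtain
\begin{equation}\label{eq:twofactors}
\sum_{g\in G_v}|f_\lambda(g)|^2\le\E_A\Bigl(P_A\sum_{g\in G_v}|\phi_A(g)|^2\Bigr),
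\end{equation}
where $P_A$ is the proportion of $y\in\GL_n(\co_m)$ with $yAy^{-1}-A\in\fh^\perp$.

Put $R=\co_m[A]$ and $\bar R=R/\pi R$. Since $\fh$ is a left ideal, $\fh^\perp$ is a right ideal. The condition on $y$ is therefore equivalent to the \emph{linear} condition $[y,A]\in\fh^\perp$. By duality, the proportion of $y\in M_n(\co_m)$ satisfying it is $|\fh\cap R|/|\fh|$. Hence
\[
P_A\le\beta\,|\ann_R(v)|/|\fh|.
\]

Next, the image of $G_v\cap S_A$ modulo $\pi^m$ lies in $1+\ann_R(v)$. By Lemma~\ref{lem:positive}(1),
\[
\sum_{g\in G_v}|\phi_A(g)|^2\le|\ann_R(v)|\sum_{g\in G_v\cap K^m}|\phi_A(g)|^2\le|\ann_R(v)|\,|\ann_{\bar R}(\bar v)|\,|\fh|.
\]
The last inequality is clear for even $\ell$. For odd $\ell$, Lemma~\ref{lem:vanish} shows that only the elements $1+\pi^mY$ with $\bar Y\in\ann_{\bar R}(\bar v)$ contribute.

Fix $A$, and identify $\co_m^n$ with $R$. The five components of $v$ generate an ideal $I$, and a given $I$ arises with probability at most $|R/I|^{-5}$. The coefficient of $A^{n-1}$ in a product is a perfect pairing on $R$, so $|\ann_R(I)|=|R/I|$. The same holds for $\bar R$. Thus the sum in the proposition is at most the largest, over $A$, of
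\begin{equation}\label{eq:ideals}
\beta\sum_I|R/I|^{-3}\,|R/(I+\pi R)|.
\end{equation}

It remains to count ideals (compare \cite{Seg}). Regard $I$ as an ideal of $\co[t]$, and put $I_i=\{h\mid\pi^ih\in I\}$. Let $d_i$ be the degree of the monic generator of the image of $I_i$ in $\F_q[t]$. Then $d_0\ge d_1\ge\cdots$ is a partition of the colength $j$ of $I$. We have $I=h\co[t]+\pi I_1$, where $h\in I$ lifts the generator of degree $d_0$. Given $I_1$, there are at most $q^{d_0}$ choices for $\bar h$, and then at most $|I_2/I_1|=q^{d_1}$ choices for $h\in I_1$ modulo $\pi I_1$. By induction, at most $\prod_iq^{d_i+d_{i+1}}=q^{2j-d_0}$ ideals have a given partition. Each contributes $q^{d_0-3j}$ to the sum in \eqref{eq:ideals}. That sum is therefore at most $\prod_{i\ge1}(1-q^{-i})^{-1}\le\beta$.
\end{proof}

\subsection{A pointwise bound for the third factor}
Let $\nu$ be irreducible with $k=k(\nu)\ge5\cdot10^4$, and write $f=f_\nu$. Put $d=\lfloor n/12\rfloor$. As $n\ge k$, we have $12d\le n\le13d$.

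\begin{lemma}\label{lem:random}
Let $N$ be an $\co_\ell$-module generated by at most $d$ elements. Let $\mathcal H$ be $\Hom(N,\co_\ell^d)$ or $\Hom(\co_\ell^d,N)$.
\begin{enumerate}
\item At most $q^{2dj}$ elements $T\in\mathcal H$ have $\|T\|=j$.
\item For $0\le t\le3d$ we have $\E_{T\in\mathcal H}\,q^{-t\|T\|}\le|N|^{-t/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By duality it suffices to treat $\Hom(N,\co_\ell^d)$, which has $|N|^d$ elements. Every quotient of $\co_\ell^d$ has a socle of order at most $q^d$, so $\co_\ell^d$ has at most $q^{dj}$ submodules of length $j$. There are at most $q^{dj}$ maps from $N$ to each of them. This proves (1). For $N\ne0$ it follows that $\E\,q^{-3d\|T\|}\le2|N|^{-d}\le|N|^{-3d/4}$. Jensen's inequality gives (2).
\end{proof}

Let $\mathcal P$ be the set of pairs $(u,\xi)$ of matrices over $\co_\ell$, of sizes $n\times d$ and $d\times n$, such that $\bar u,\bar\xi$ have rank $d$ and $\xi u=0$.

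\begin{lemma}\label{lem:unipotent}
For $(u,\xi)\in\mathcal P$ and any additive subgroup $\mathcal B$ of $\pi^{\ell-m}M_d(\co_\ell)$,
\[
\E_{T\in\mathcal B}\,f(1+uT\xi)\le2\,\E_{T\in\mathcal B}\,q^{-k\|T\|/6}.
\]
\end{lemma}
\begin{proof}
Let $C\in M_n(\co_\ell)$ lift an element of $\Omega_m(\nu)$. The group $G$ is transitive on $\mathcal P$. So the left hand side is the mean over $(u,\xi)\in\mathcal P$ of the non-negative function $\E_T\,\psi(\tr\xi CuT)$. Among all pairs of matrices, $\mathcal P$ has density at least $q^{-\ell d^2}/\gamma$, where $\gamma^{-1}=(1-q^{d-n})(1-q^{2d-n})$. Drop the rank conditions, and detect $\xi u=0$ by a sum over $S\in M_d(\co_\ell)$. The left hand side is then at most
\[
\gamma\,\E_T\sum_S\E_{u,\xi}\,\psi\bigl(\tr\xi(uS+CuT)\bigr)=\gamma\,\E_T\sum_Sq^{-\|L_{S,T}\|},
\]
where $L_{S,T}$ is the linear map $u\mapsto uS+CuT$.

Apply Lemma~\ref{lem:greedy} to $\bar C$, with rank $\lfloor n/2\rfloor$, and lift the resulting subspace. We get matrices $x,\eta$ such that $\eta x=0$ and $\eta Cx$ has rank at least $k/3$ modulo $\pi$. Since $\eta L_{S,T}(xy)=\eta Cx\,yT$, we have $\|L_{S,T}\|\ge k\|T\|/3$.

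For fixed $T$, let $S_0$ minimize $\|L_{S,T}\|$. Since $\|L_{S,T}-L_{S_0,T}\|=n\|S-S_0\|$, we also have $\|L_{S,T}\|\ge n\|S-S_0\|/2$. Average the two lower bounds and use Lemma~\ref{lem:random}(1). This gives
\[
\sum_Sq^{-\|L_{S,T}\|}\le q^{-k\|T\|/6}\sum_{j\ge0}q^{(2d-n/4)j}\le q^{-k\|T\|/6}(1-q^{-n/12})^{-1}.
\]
Finally, $\gamma(1-q^{-n/12})^{-1}\le2$.
\end{proof}

\begin{proposition}\label{prop:pointwise}
For all $g\in G$ we have $|f(g)|\le q^{-k\,w(g)/10^4}$.
\end{proposition}
\begin{proof}
We may assume that $w(g)\ge1$. By Lemma~\ref{lem:greedy} there is a summand $W$ of rank $d$ such that $M=(W+gW)/W$ has length at least $w(g)/13$. Let the columns of $u$ be a basis of $W$. The module $W+gW+g^{-1}W$ lies in a summand of rank $3d$, so there is $\xi$ annihilating it with $(u,\xi)\in\mathcal P$.

Let $\mathcal A$ be the group of endomorphisms of $V$ that kill $W+gW$ and have image in $W+gW$. Then $\mathcal A^2=0$. For $T\in M_d(\co_\ell)$ and $Y=uT\xi$, both $Y$ and $gYg^{-1}$ lie in $\mathcal A$. Put $a_T=Y-gYg^{-1}$. Lemma~\ref{lem:positive}(2), applied to the group of all $1+Y$, gives
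\[
|f(g)|^2\le\E_T\,f(1+a_T).
\]

Let $\sigma$ run over $\Hom(V/W,W)\subseteq\operatorname{End}V$. For $a\in\mathcal A$ we have $\sigma a\in\mathcal A$ and $(1+\sigma)(1+a)(1+\sigma)^{-1}=1+a+\sigma a$. The function $a\mapsto f(1+a)$ is a convex combination of characters $\varphi$ of $\mathcal A$, and each mean $\E_\sigma\varphi(\sigma a)$ is $0$ or $1$. Therefore
\[
|f(1+a)|=|\E_\sigma f(1+a+\sigma a)|\le\E_\sigma f(1+\sigma a).
\]
Put $\xi'=\xi g^{-1}$, so that $(u,\xi')\in\mathcal P$ and $\sigma a_T=-\sigma guT\xi'$. We conclude that
\[
|f(g)|^2\le\E_\sigma\E_T\,f(1+\sigma guT\xi').
\]

For fixed $\sigma$, the map $\sigma guT$ is uniformly distributed in $\Hom(\co_\ell^d,\sigma M)$. The inner mean is thus the proportion of the dimension that is fixed by the group $1+\Hom(\co_\ell^d,\sigma M)\xi'$. It can only increase if $M$ is replaced by $M_0=\{x\in M\mid\pi^mx=0\}$. Note that $\sigma M_0\subseteq\pi^{\ell-m}W$, and that $\len M_0\ge(m/\ell)\len M\ge w(g)/39$.

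The restriction of $\sigma$ is uniformly distributed in $\Hom(M_0,W)$, because $W$ is an injective $\co_\ell$-module. Apply Lemma~\ref{lem:unipotent}, and then Lemma~\ref{lem:random}(2) twice, noting that $k/6\le3d$. We obtain
\[
|f(g)|^2\le2\,\E_\sigma|\sigma M_0|^{-k/24}\le2|M_0|^{-k/96}\le2q^{-k\,w(g)/3744}\le q^{-k\,w(g)/5000}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonregular}]
In each coset $gZ\ne Z$, choose a representative with $\|g-1\|=w(g)\ge1$. By Proposition~\ref{prop:pointwise} it satisfies $|f_\nu(g)|\le q^{5-k/10^4}q^{-5\|g-1\|}$. Substitute this in \eqref{eq:basic}, and apply the Cauchy--Schwarz inequality and Proposition~\ref{prop:square}.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

Decompose the three representations under $K^{\ell-1}$. The $K^{\ell-1}$-invariants in $\lambda\otimes\mu\otimes\nu^\vee$ are the direct sum of the spaces
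\[
E_{A,B}=E^\lambda_A\otimes E^\mu_B\otimes(E^\nu_{A+B})^\vee,\qquad(A,B)\in\cS.
\]
Hence $g^\nu_{\lambda\mu}$ is the sum, over the orbits in $\cS$, of the dimension of the invariants of the stabilizer of $(A,B)$ in $E_{A,B}$.

Let $(A,B)\in\cS^\circ$. Its stabilizer is $ZK^1$, and $ZK^{\ell-1}$ acts trivially on $E_{A,B}$ by compatibility. Every other element of $ZK^1$ has the form $z+\pi^{\ell-s}X$ with $s\ge2$ and $\bar X$ non-scalar. Then $\bar X$ fails to commute with $A$ or with $B$. By Lemma~\ref{lem:vanish} with $r=j=1$, the element has trace zero on $E_{A,B}$. So $E_{A,B}$ is a multiple of the regular representation of $ZK^1/ZK^{\ell-1}$, a group of order $q^{(\ell-2)(n^2-1)}$. The orbit of $(A,B)$ contributes exactly
\[
q^{-(\ell-2)(n^2-1)}\,\frac{\lambda(1)\mu(1)\nu(1)}{|\Omega(\lambda)|\,|\Omega(\mu)|\,|\Omega(\nu)|}.
\]
There are $|\cS^\circ|/[G:ZK^1]$ such orbits, and $[G:Z]=[G:ZK^1]\,q^{(\ell-1)(n^2-1)}$. This gives the inequality, with equality when $\cS^\circ=\cS$. For regular characters, \eqref{eq:degree} shows that each such orbit contributes $q^{(\ell-2)(n-1)(n-2)/2}$.\qed

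\section{Proof of Theorem~\ref{thm:occurrence}}\label{sec:occurrence}

Let $\bG=\GL_n$, and let $(\lambda,\mu,\nu)$ be compatible with $\lambda,\mu$ regular. Fix $C\in-\Omega(\nu)$, and put
\[
\Phi(A)=\bigl(\det(t-A),\ \det(t-A-C)\bigr).
\]
Let $F_1,F_2$ be the characteristic polynomials of $\Omega(\lambda)$ and $-\Omega(\mu)$. Compatibility on $Z\cap K^{\ell-1}$ shows that the trace of $-\Omega(\mu)$ exceeds that of $\Omega(\lambda)$ by $\tr C$. So $\Phi(A)=(F_1,F_2)$ is a system of $2n-1$ equations.

Suppose that $A$ and $A+C$ are regular. The coefficients of the adjugate of $t-A$ span $\F_q[A]$. Hence the differential of $\Phi$ at $A$ has rank $\dim(\F_q[A]+\F_q[A+C])$. This rank is $2n-1$ if and only if the common centralizer of $A$ and $A+C$ is scalar. Call $A$ {\bf good} if $A$ and $A+C$ are regular, $\Phi(A)=(F_1,F_2)$, and the rank is $2n-1$. Then $A$ is good if and only if $(A,-A-C)\in\cS^\circ$.

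\begin{lemma}\label{lem:LW}
If $\cS^\circ$ is non-empty, then the lower bound in Theorem~\ref{thm:exact} is at least $(1-C_nq^{-1/2})\,e^\nu_{\lambda\mu}$.
\end{lemma}
\begin{proof}
The good matrices are the rational points of a smooth variety of dimension $(n-1)^2$. It is defined by equations and inequations whose number and degrees are bounded in terms of $n$. The component through a rational point is geometrically irreducible. By the Lang--Weil estimate \cite{LW}, it has $(1+O_n(q^{-1/2}))q^{(n-1)^2}$ rational points. Now $|\cS^\circ|$ is $|\Omega(\nu)|$ times the number of good matrices, and a regular orbit has $(1+O_n(q^{-1}))q^{n^2-n}$ elements.
\end{proof}

By Theorem~\ref{thm:exact} and Lemma~\ref{lem:LW}, it remains to prove the following.

\begin{proposition}
If $n\ge5$, $q\ge4$ and the minimal polynomial of $C$ has degree at least three, then a good matrix exists.
\end{proposition}
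\begin{proof}
Take $C$ in rational canonical form with the largest block first. It is upper Hessenberg, with subdiagonal entries $c_i\in\{0,1\}$ and $c_1=c_2=1$. Choose distinct $\alpha,\alpha'\in\F_q\setminus\{0,1\}$. Put $\rho_1=\rho_2=\alpha$. For $i\ge3$ put $\rho_i=\alpha'$ if $c_i=1$, and $\rho_i=1$ if $c_i=0$. There are $a_i\ne0$ with $a_i+c_i=\rho_ia_i$. Let $A$ range over the upper Hessenberg matrices with subdiagonal $(a_i)$. Then $A$ and $A+C$ are both regular.

The polynomial $\det(t-A)$ is a sum, over the partitions of $[1,n]$ into intervals, of products of weights. A singleton has weight $t-A_{ii}$, and an interval $[i,j]$ with $i<j$ has weight $-A_{ij}a_i\cdots a_{j-1}$. Call the entries $A_{i,i+d}$ the $d$-th diagonal. The two coefficients of $t^{n-1-d}$ in $\Phi(A)$ involve only the diagonals $0,\dots,d$. The $d$-th diagonal enters them through the linear forms
\[
\sum_iy_i\quad\text{and}\quad\sum_i\rho_i\cdots\rho_{i+d-1}\,y_i,\qquad y_i=-A_{i,i+d}\,a_i\cdots a_{i+d-1}.
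\]
For $d=1$ these forms are independent in $y_2,y_3$. For $2\le d\le n-4$ they are independent in $y_1,y_2$, because $\rho_{d+1}\ne\rho_1$.

Consider the six entries on the diagonals $n-3$, $n-2$ and $n-1$. Since $2(n-2)>n$, the map $\Phi$ is an affine function of these entries jointly. They affect only the six coefficients of $t^2,t,1$. Let $P_h,Q_h$ be the characteristic polynomials of the first and the last $h\times h$ principal blocks of $A$, and let $P'_h,Q'_h$ be those of $A+C$. Form the pairs of polynomials
\[
\mathbf p_h=\Bigl(P_h,\frac{P'_h}{\rho_1\cdots\rho_h}\Bigr),\qquad\mathbf q_h=\Bigl(Q_h,\frac{Q'_h}{\rho_{n-1}\cdots\rho_{n-h}}\Bigr),
\]
and multiply pairs componentwise. Divide the second component of $\Phi$ by $\rho_1\cdots\rho_{n-1}$. The coefficients of the six entries are then non-zero multiples of
\[
(1,1),\quad\mathbf p_1,\quad\mathbf q_1,\quad\mathbf p_1\mathbf q_1,\quad\mathbf q_2,\quad\mathbf p_2.
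\]
The leading coefficients of $\mathbf p_1$ and $\mathbf q_1$ are independent, because $\rho_1\ne\rho_{n-1}$. Those of $\mathbf p_1\mathbf q_1$ and $\mathbf q_2$ are independent, because $\rho_1\ne\rho_{n-2}$. So the first five pairs are independent, and the only constant pairs in their span are multiples of $(1,1)$. Changing $A_{12}$ leaves these five unchanged, and adds a non-zero multiple of $(1,\rho_2^{-1})$ to $\mathbf p_2$. As $\rho_2\ne1$, the six pairs are independent for all but at most one value of $A_{12}$.

We can now solve $\Phi(A)=(F_1,F_2)$. Choose the main diagonal with the correct trace, and choose the first diagonal so that the six pairs are independent. Adjust $A_{23}$ and $A_{34}$, which do not occur in those pairs, to satisfy the equations for $d=1$. Then solve for the diagonals $2,\dots,n-4$ in turn, and finally for the last six entries. The Jacobian matrix is block triangular, with diagonal blocks of ranks $1,2,\dots,2,6$. Its rank is $1+2(n-4)+6=2n-1$, so $A$ is good.
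\end{proof}

\section{Further discussion and questions}\label{sec:further}

\subsection{Degree three}
We show that Theorem~\ref{thm:regular}(1) fails for $\GL_3$. Let $\ell=2m$, let $J$ be the nilpotent Jordan block, and put $R=\co_\ell[J]$. Since $\tr(JR)=0$, the character $\psi_J$ of $K^m$ extends to its stabilizer $R^\times K^m$ so as to be trivial on $R^\times$. Let $\lambda$ be the induced character, which is irreducible and regular. We decompose $\lambda\otimes\lambda\otimes\lambda^\vee$ as in Section~\ref{sec:exact}, using $K^m$ in place of $K^{\ell-1}$.

Let $B=b_1J+b_2J^2$ with $b_1$ and $1+b_1$ units. Then $B$ and $J+B$ are conjugate to $J$ by elements normalizing $R$. So $R^\times K^m$ acts trivially on the line $E_J\otimes E_B\otimes E_{J+B}^\vee$. Taking $b_1,b_2$ modulo $\pi^m$, we get $(q-2)q^{\ell-1}$ distinct orbits, each contributing $1$ to $g^\lambda_{\lambda\lambda}$. None of them reduces to a point of $\cS^\circ$.

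On the other hand, the elementary matrices give a point $(E_{12}+E_{23},\,E_{21}-E_{32})$ of $\cS^\circ$. By Lemma~\ref{lem:LW}, the set $\cS^\circ$ contributes at least $(1-O(q^{-1/2}))q^\ell$. Hence
\[
g^\lambda_{\lambda\lambda}\ge\bigl(2-O(q^{-1/2})\bigr)\,e^\lambda_{\lambda\lambda}.
\]

\subsection{Constituents of small rank}
Theorems~\ref{thm:nonregular} and~\ref{thm:occurrence} need some condition on $\nu$, however large $n$ is. Suppose that $A\in\Omega(\lambda)$ has irreducible characteristic polynomial, that $\mu=\lambda^\vee$, and that $\Omega(\nu)$ consists of matrices $u\xi$ of rank one. If $A-u\xi$ had the same characteristic polynomial as $A$, then $\xi A^iu=0$ for all $i$, which is impossible. So $\cS$ is empty and $g^\nu_{\lambda\mu}=0$.

\subsection{Questions}
Does Theorem~\ref{thm:regular} hold for $n=4,5$, and for $n=6$ with $p\le3$? For $\GL_5$ and $\GL_6$ the lower bound is given by Theorem~\ref{thm:occurrence}. It would also be interesting to know whether $k(\nu)\ge2$ suffices for $g^\nu_{\lambda\mu}/e^\nu_{\lambda\mu}\to1$ when $n$ is large and $q\to\infty$. Finally, we have not proved the unitary analogues of Theorems~\ref{thm:nonregular} and~\ref{thm:occurrence}. The linearization in Proposition~\ref{prop:square} and the use of Hessenberg matrices are both specific to $\GL_n$.

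\end{document}
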